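# Compact nilmanifolds with Obata holonomy SL(n,ℍ), and a counterexample to the ℍ-solvability conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For n = 22 and for every n ≥ 40 we construct a compact hypercomplex nilmanifold of real dimension 4n whose Obata connection has holonomy group exactly SL(n,ℍ). The Lie algebras of these nilmanifolds satisfy ℍ[𝔤,𝔤] = 𝔤. This disproves Gorginyan's conjecture that every nilpotent hypercomplex Lie algebra is ℍ-solvable.

## 1. Introduction

A hypercomplex manifold $M^{4n}$ carries integrable complex structures $I,J,K$ with $IJ=-JI=K$. They are parallel for a unique torsion-free connection, the Obata connection [Ob], whose holonomy lies in $GL(n,\mathbb H)$. A hypercomplex nilmanifold is a compact quotient $\Gamma\backslash G$, where $G$ is a simply connected nilpotent Lie group with a left-invariant hypercomplex structure and $\Gamma$ is a lattice. We settle two problems about these spaces.

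**The holonomy problem.** The groups $Sp(n)$, $SL(n,\mathbb H)$ and $GL(n,\mathbb H)$ all appear in the classification of irreducible torsion-free holonomies [MS]. Verbitsky [V, §3.1] raised the question of which subgroups of $GL(n,\mathbb H)$ occur on compact manifolds, singling out $SL(n,\mathbb H)$. The best previous results are as follows.

- $Sp(n)$ is realized by compact hyperkähler manifolds.
- Soldatenkov [So] realized $GL(2,\mathbb H)$ on $SU(3)$. Brienza, Fowdar, Gentili and Vezzoni [BFGV] realized $GL(6,\mathbb H)$ on $SU(5)$. They also found compact groups with restricted holonomy contained in $SL(n,\mathbb H)$, but those holonomies are reducible.
- Barberis, Dotti and Verbitsky [BDV] proved that every hypercomplex nilmanifold has holonomy *contained* in $SL(n,\mathbb H)$.
- Andrada, Barberis and Brienza [ABB] proved that the holonomy algebra of a 2-step hypercomplex nilmanifold is abelian. They also gave non-flat examples of every step $\ge 2$ with abelian holonomy algebra.

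To my knowledge, no compact manifold with holonomy *equal* to $SL(n,\mathbb H)$ was known for any $n\ge2$.

**The ℍ-solvability conjecture.** Salamon [Sa] proved that $[\mathfrak g,\mathfrak g]+I[\mathfrak g,\mathfrak g]\ne\mathfrak g$ for every complex structure $I$ on a nonzero nilpotent Lie algebra. For a subspace $V$ of a hypercomplex Lie algebra, write $\mathbb HV=V+IV+JV+KV$. The algebra is *ℍ-solvable* if the sequence
$$\mathfrak g_0^{\mathbb H}=\mathfrak g,\qquad \mathfrak g_{i+1}^{\mathbb H}=\mathbb H[\mathfrak g_i^{\mathbb H},\mathfrak g_i^{\mathbb H}]$$
reaches zero.

Gorginyan [G1] conjectured that every nilpotent hypercomplex Lie algebra is ℍ-solvable. This was proved for abelian hypercomplex structures [AV], for Obata-flat nilmanifolds [G2], and for 2-step algebras [ABB]. Whether $\mathbb H[\mathfrak g,\mathfrak g]\neq\mathfrak g$ always holds is recorded as open in [ABB].

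**Theorem.** *Let $n\in\{22,28,29,34,35,36\}$ or $n\ge40$. There is a compact 6-step hypercomplex nilmanifold $M=\Gamma\backslash G$ of real dimension $4n$, with Lie algebra $\mathfrak g$, such that:*

**(A)** *$\mathbb H[\mathfrak g,\mathfrak g]=\mathfrak g$. In particular, $\mathfrak g$ is not ℍ-solvable.*

**(B)** *The holonomy group and the restricted holonomy group of the Obata connection of $M$ both equal $SL(n,\mathbb H)$.*

Thus the conjecture is false, $SL(n,\mathbb H)$ occurs as a compact holonomy group, and the bound of [BDV] is sharp. I do not claim that 22 is minimal. The finitely many other values $n\geq 2$ are not treated.

**The idea.** Andrada, Barberis and Dotti [ABD] organize their classification of abelian complex structures around the ideal $\mathfrak g'+J\mathfrak g'$, where $\mathfrak g'=[\mathfrak g,\mathfrak g]$. They show in [ABD, §4.3] that, in dimension six, this ideal is the whole algebra exactly for the algebras $\mathfrak{aff}(A)=A\oplus A$ of [BD], with $A$ commutative associative and $A^2=A$. There a surjective commutative product makes the commutator fill one copy of $A$, and $J$ carries that copy onto the other. However, $A^2=A$ is incompatible with nilpotency.

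Over the quaternions a commutative product $m$ can enter a Lie bracket in a second way:
$$[au,bv]=(a\times b)\,m(u,v),\qquad a,b\in\operatorname{Im}\mathbb H .$$
This term vanishes when only one imaginary unit is available. It lets us use the mechanism of [ABD] inside a nilpotent algebra.

Two other ingredients have precedents. The operators $R,S$ in §3 are related to Fried's simply transitive affine action without translations [F]. The central extension in §3 is an algebraic instance of Swann's twist [Sw]. No result of these two papers is used.

**Standard facts.** Besides the uniqueness of the Obata connection, we use the following.

1. An almost complex structure that is parallel for a torsion-free connection is integrable.
2. A simply connected nilpotent Lie group whose Lie algebra has rational structure constants has a cocompact lattice [Ma].
3. Let $X\mapsto\nabla_X\in\operatorname{End}\mathfrak g$ be a left-invariant connection on a connected Lie group. Its holonomy algebra is the smallest subspace of $\operatorname{End}\mathfrak g$ that contains all $[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and is stable under all $[\nabla_X,\cdot\,]$ [KN, Ch. X, §4].

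## 2. A quaternionic extension of $\mathfrak{aff}(A)$

Let $L=L_0\oplus L_1\oplus L_2\oplus L_3$ be a finite-dimensional real graded Lie superalgebra, with bracket $\{\,,\}$. Thus $\{L_i,L_j\}\subset L_{i+j}$, where $L_i=0$ for $i>3$. For $x\in L_i$ and $y\in L_j$ we have
$$\{x,y\}=-(-1)^{ij}\{y,x\},\qquad \{x,\{y,z\}\}=\{\{x,y\},z\}+(-1)^{ij}\{y,\{x,z\}\}.$$
We call $(L,\Phi)$ *admissible* if $\Phi$ is a derivation of degree 2 that restricts to isomorphisms $L_0\to L_2$ and $L_1\to L_3$.

Put $\Lambda^i=\Lambda^i(\operatorname{Im}\mathbb H)$ and
$$\mathfrak g(L)=\bigoplus_{i=0}^3\Lambda^i\otimes L_i,\qquad[\sigma\otimes x,\tau\otimes y]=(\sigma\wedge\tau)\otimes\{x,y\}.$$
This is an ordinary Lie algebra, because the sign $(-1)^{ij}$ from interchanging $\sigma$ and $\tau$ cancels the sign in each of the two identities above.

Let $\nu=\mathbf i\wedge\mathbf j\wedge\mathbf k$ and let $*$ be the Hodge star. For $a,b\in\operatorname{Im}\mathbb H$,
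$$ab=-\langle a,b\rangle+a\times b,\qquad a\wedge b=*(a\times b),\qquad (*a)\wedge b=\langle a,b\rangle\nu .$$

Let $(L,\Phi)$ be admissible and put $U=L_0\oplus L_1$. In the rest of this section $x,y\in L_0$ and $u,v\in L_1$. Write $q\xi$ for $q\otimes\xi\in\mathbb H\otimes U$, and $\xi$ for $1\otimes\xi$. Identify $\mathbb H\otimes U$ with $\mathfrak g(L)$ by
$$x\leftrightarrow1\otimes x,\qquad ax\leftrightarrow *a\otimes\Phi x,\qquad au\leftrightarrow a\otimes u,\qquad u\leftrightarrow-\nu\otimes\Phi u. \tag{1}$$
Let $I,J,K$ be left multiplication by $\mathbf i,\mathbf j,\mathbf k$ on $\mathbb H\otimes U$. Define
$$\lambda_xy=\Phi^{-1}\{x,\Phi y\},\qquad m(u,v)=\Phi^{-1}\{u,v\},$$
$$r_xu=\{x,u\},\qquad s_xu=\Phi^{-1}\{x,\Phi u\},\qquad z_xu=\Phi^{-1}\{\Phi x,u\}.$$
The product $m$ is symmetric. Since $\Phi$ is a derivation,
$$\{x,y\}=\lambda_xy-\lambda_yx,\qquad z_x=r_x-s_x. \tag{2}$$
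Under (1), the bracket becomes
$$
\begin{aligned}
&[x,y]=\lambda_xy-\lambda_yx, &&[x,ay]=a\,\lambda_xy, &&[ax,by]=0,\\
&[x,u]=s_xu, &&[x,au]=a\,r_xu,\quad [u,ax]=0, &&[ax,bu]=-\langle a,b\rangle z_xu,\\
&[u,v]=0, &&[u,av]=0, &&[au,bv]=(a\times b)\,m(u,v).
\end{aligned}\tag{3}
$$

For example, let $A$ be commutative and associative, and take $L_0=L_2=A$ and $L_1=L_3=0$. Let $L_0$ be abelian, acting on $L_2$ by multiplication, and let $\Phi$ be the identity of $A$. Then the subalgebra $\mathbb C\otimes U$ is $\mathfrak{aff}(A)$ with its standard complex structure.

**Proposition 1.** *The triple $(I,J,K)$ is a hypercomplex structure on $\mathfrak g=\mathfrak g(L)$. Its Obata connection is*
$$\nabla_\xi(q\eta)=q\,C_\xi\eta,\qquad\nabla_{a\xi}(q\eta)=qa\,D_\xi\eta\qquad(\xi,\eta\in U,\ q\in\mathbb H),$$
*where*
$$
\begin{aligned}
C_xy&=\lambda_xy,& C_xv&=\tfrac12(r_x+s_x)v,& C_uy&=\tfrac12z_yu,& C_uv&=-\tfrac12m(u,v),\\
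D_xy&=0,& D_xv&=\tfrac12z_xv,& D_uy&=-\tfrac12z_yu,& D_uv&=-\tfrac12m(u,v).
\end{aligned}
$$
*If $\{L_1,L_1\}=L_2$ and $\{L_1,L_2\}=L_3$, then $\mathbb H[\mathfrak g,\mathfrak g]=\mathfrak g$.*

*Proof.* Each $\nabla_X$ commutes with left multiplication by quaternions, so $I,J,K$ are parallel. The torsion vanishes if and only if
$$
\begin{aligned}
{}[\xi,\eta]&=C_\xi\eta-C_\eta\xi,\\
[\xi,a\eta]&=a(C_\xi\eta-D_\eta\xi),\\
[a\xi,b\eta]&=-\langle a,b\rangle(D_\xi\eta-D_\eta\xi)-(a\times b)(D_\xi\eta+D_\eta\xi).
\end{aligned}
$$
By (2), the right-hand sides take the following values.

| $(\xi,\eta)$ | first | second | third |
|---|---|---|---|
| $(x,y)$ | $\lambda_xy-\lambda_yx$ | $a\,\lambda_xy$ | $0$ |
| $(x,u)$ | $s_xu$ | $a\,r_xu$ | $-\langle a,b\rangle z_xu$ |
| $(u,x)$ | $-s_xu$ | $0$ | $\langle a,b\rangle z_xu$ |
| $(u,v)$ | $0$ | $0$ | $(a\times b)\,m(u,v)$ |

These agree with (3). Hence $I,J,K$ are integrable and $\nabla$ is the Obata connection.

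Under the last hypothesis, $[\mathfrak g,\mathfrak g]$ contains $\Lambda^2\otimes L_2$ and $\Lambda^3\otimes L_3$. By (1), it contains all elements $ax$ and $u$. These generate $\mathbb H\otimes U$ over $\mathbb H$. ∎

## 3. The examples

### 3.1 Linear data

Let $E=\mathbb R^2$, with its standard area form $\omega$. Fix $k\ge2$ and $d\in\{k,k+1\}$, and put $W=\mathbb R^k$ and $N=\mathbb R^d$. Let $p:N\to\mathbb R$ be the sum of the coordinates, and let $\pi:N\to W$ be the projection onto the first $k$ coordinates. Then $\ker p\cap\ker\pi=0$. Define a commutative product $N\times N\to W$ by
$$u\cdot v=p(u)\,\pi v+p(v)\,\pi u.$$

Choose the following data.

- A simple graph on the vertices $1,\dots,t$, without isolated vertices, and signs $\varepsilon_i=\pm1$ that are opposite at adjacent vertices.
- A colouring of the edges by $1,\dots,d$ that uses every colour and gives different colours to edges with a common vertex.
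- Surjections $\theta_i:W\to E$ with integer matrices, equal at adjacent vertices, such that $\bigcap_i\ker\theta_i=0$.

The smallest choice is $k=d=2$ and $\theta_i=\mathrm{id}$, with a path on three vertices whose edges have colours 1 and 2. It will give $n=22$.

If $ij$ is an edge of colour $l$, let $c_{ij}\in N$ be $\varepsilon_i$ times the $l$-th standard basis vector. Otherwise let $c_{ij}=0$. Thus $c_{ji}=-c_{ij}$. Put
$$F=F'\oplus F'',\qquad F'=\bigoplus_{i=1}^t\mathbb R\alpha^i,\qquad F''=\bigoplus_{i=1}^tE^i.$$
Here $E^i$ is a copy of $E$, and $e^i\in E^i$ denotes the copy of $e\in E$. For $w\in W$, define endomorphisms of $F$ by
$$R_w\alpha^i=(\theta_iw)^i,\quad R_wF''=0,\qquad S_we^i=\varepsilon_i\,\omega(\theta_iw,e)\,\alpha^i,\quad S_wF'=0,$$
and put $Z_w=R_w-S_w$. Define a bilinear map $\beta:F\times F\to N$ by
$$\beta(\alpha^i,\alpha^j)=c_{ij},\qquad\beta(e^i,\tilde e^{\,j})=\varepsilon_i\,\omega(e,\tilde e)\,c_{ij},\qquad\beta(F',F'')=\beta(F'',F')=0.$$
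It is skew-symmetric, since $\varepsilon_j=-\varepsilon_i$ whenever $c_{ij}\neq0$. Put $\gamma=p\circ\beta$.

**Lemma 2.** *For all $w,w'\in W$ and $f,g\in F$:*

(a) *$R_wR_{w'}=S_wS_{w'}=0$ and $S_wZ_{w'}=Z_{w'}R_w$.*

(b) *$\beta(R_wf,g)+\beta(f,S_wg)=0$ and $\beta(Z_wf,g)=\beta(f,Z_wg)$.*

(c) *The products $u\cdot v$ span $W$, the vectors $Z_wf$ span $F$, and the values of $\beta$ span $N$.*

(d) *If $\beta(f,F)=0$, then $f=0$.*

(e) *If $\gamma(Z_wF,F)=0$, then $w=0$. In particular, $\gamma\ne0$.*

*Proof.* (a) The first two identities are immediate. They give
$$S_wZ_{w'}-Z_{w'}R_w=S_wR_{w'}+S_{w'}R_w,$$
which vanishes because $\omega$ is skew.

(b) The first identity has nonzero terms only for $(f,g)\in F'\times F''$. For $f=\alpha^i$ and $g=e^j$, its left side is
$$\big(\varepsilon_i\omega(\theta_iw,e)+\varepsilon_j\omega(\theta_jw,e)\big)c_{ij}=0.$$
By skew-symmetry we also have $\beta(S_wf,g)+\beta(f,R_wg)=0$. Subtracting gives the second identity.

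(c) If $p(u)=1$, then $u\cdot\big(v-\tfrac12p(v)u\big)=\pi v$, and $\pi$ is onto. The second claim holds because each $\theta_i$ is onto. The third holds because every colour is used.

(d) For fixed $j$, the vectors $c_{ij}$ with $i$ adjacent to $j$ are linearly independent. Pairing $f$ with $\alpha^j$ and with $E^j$ therefore shows that the component of $f$ in $\mathbb R\alpha^i\oplus E^i$ vanishes for every neighbour $i$ of $j$. Every vertex has a neighbour, so $f=0$.

(e) If $w\neq0$, choose $i$ with $\theta_iw\ne0$, a neighbour $j$ of $i$, and $e$ with $\omega(\theta_iw,e)\neq0$. Then $\gamma(Z_w\alpha^i,e^j)=\omega(\theta_iw,e)\ne0$. ∎

### 3.2 The superalgebra

From now on $w\in W$, $u,v\in N$ and $f,g,h\in F$. A numerical subscript on one of these spaces or vectors denotes a copy placed in that degree. Put
$$L_0=W_0\oplus F_0,\quad L_1=N_1\oplus F_1,\quad L_2=W_2\oplus F_2,\quad L_3=N_3\oplus F_3.$$
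Let $\Phi$ raise subscripts by 2 on $L_0\oplus L_1$ and vanish on $L_2\oplus L_3$. Define
$$\{u_1,v_1\}=(u\cdot v)_2, \tag{4}$$
$$\{f_0,g_3\}=\beta(f,g)_3,\qquad\{f_1,g_2\}=-\beta(f,g)_3, \tag{5}$$
and
$$
\begin{aligned}
&\{w_0,f_i\}=(R_wf)_i\quad(i=0,1),\qquad\{w_0,f_i\}=(S_wf)_i\quad(i=2,3),\\
&\{u_1,f_0\}=p(u)f_1,\qquad\{u_1,f_1\}=(Z_{\pi u}f)_2,\qquad\{u_1,f_2\}=p(u)f_3,\\
&\{w_2,f_i\}=(Z_wf)_{i+2}\quad(i=0,1).
\end{aligned}\tag{6}
$$
Extend by graded skew-symmetry, and let all other brackets be zero. Note that $\{f_2,g_1\}=-\beta(f,g)_3$.

**Proposition 3.** *The pair $(L,\Phi)$ is admissible. The Lie algebra $\mathfrak g=\mathfrak g(L)$ is 6-step nilpotent, has integer structure constants, and satisfies $\mathbb H[\mathfrak g,\mathfrak g]=\mathfrak g$. Its quaternionic dimension is $n=k+d+6t$.*

*Proof.* Consider $\mathfrak k=W_0\oplus N_1\oplus W_2$ with the bracket (4), and $\mathfrak h=F_0\oplus F_1\oplus F_2\oplus F_3\oplus N_3$ with the bracket (5). Both are Lie superalgebras, because all their double brackets vanish. We show that (6), with trivial action on $N_3$, is an action of $\mathfrak k$ on $\mathfrak h$ by graded derivations. Then $L=\mathfrak k\ltimes\mathfrak h$ is a Lie superalgebra. Write $\hat\kappa$ for the operator by which $\kappa\in\mathfrak k$ acts.

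*Step 1: (6) is a representation.* There are five cases of total degree at most 3.

- $\hat w_0$ and $\hat w'_0$ commute, since both products vanish by Lemma 2(a).
- $\hat w_0$ and $\hat u_1$ commute. This is clear on $F_0$ and $F_2$. On $F_1$ it is the identity $S_wZ_{\pi u}=Z_{\pi u}R_w$.
- $\hat w_0$ and $\hat w'_2$ commute, since $S_wZ_{w'}=Z_{w'}R_w$.
- On $F_0$ and on $F_1$, the operator $\hat u_1\hat v_1+\hat v_1\hat u_1$ is given by $p(v)Z_{\pi u}+p(u)Z_{\pi v}=Z_{u\cdot v}$, as (4) requires.
- $\hat u_1$ and $\hat w_2$ commute, since both products send $f_0$ to $p(u)(Z_wf)_3$.

*Step 2: the action is by derivations.* For homogeneous $\mu,\mu'\in\bigoplus F_i$ we need
$$\{\hat\kappa\mu,\mu'\}+(-1)^{\deg\kappa\,\deg\mu}\{\mu,\hat\kappa\mu'\}=0.$$
Only total degree 3 matters, and by graded skew-symmetry we may assume $\deg\mu\le\deg\mu'$. The cases are:

| $\kappa$ | $(\mu,\mu')$ | left side, in $N_3$ |
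|---|---|---|
| $w_0$ | $(f_0,g_3)$ | $\beta(R_wf,g)+\beta(f,S_wg)$ |
| $w_0$ | $(f_1,g_2)$ | $-\beta(R_wf,g)-\beta(f,S_wg)$ |
| $u_1$ | $(f_0,g_2)$ | $-p(u)\beta(f,g)+p(u)\beta(f,g)$ |
| $u_1$ | $(f_1,g_1)$ | $-\beta(Z_{\pi u}f,g)+\beta(f,Z_{\pi u}g)$ |
| $w_2$ | $(f_0,g_1)$ | $-\beta(Z_wf,g)+\beta(f,Z_wg)$ |

All of these vanish by Lemma 2(b).

*Step 3: $\Phi$ is a derivation.* Only pairs of total degree at most 1 matter.

- For $(w_0,f_0)$ and $(w_0,f_1)$, the derivation identity reads $R_w=Z_w+S_w$.
- For $(u_1,f_0)$, both sides equal $p(u)f_3$.
- For $(f_0,g_1)$, it reads $0=\{f_2,g_1\}+\{f_0,g_3\}$, which holds by (5).
- For $(w_0,w'_0)$, $(w_0,u_1)$ and $(f_0,g_0)$, every term is zero.

Hence $(L,\Phi)$ is admissible, and $n=\dim U=k+d+6t$.

*Step 4: the remaining claims.* By Lemma 2(c),
$$\{N_1,N_1\}=W_2,\qquad\{N_1,F_i\}=F_{i+1}\ \ (i=0,1,2),\qquad\{F_1,F_2\}=N_3. \tag{7}$$
So $\{L_1,L_1\}=L_2$ and $\{L_1,L_2\}=L_3$. Proposition 1 gives $\mathbb H[\mathfrak g,\mathfrak g]=\mathfrak g$.

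Assign weights as follows.

| weight | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| summands | $W_0,N_1,F'_0$ | $W_2,F''_0,F'_1$ | $F''_1,F''_2$ | $F'_2,F''_3$ | $F'_3$ | $N_3$ |

Every bracket in (4)–(6) adds weights. Hence $L$ and $\mathfrak g$ are nilpotent of step at most 6. By (7) and $\{W_0,F'_0\}=F''_0$, the algebra $\mathfrak g$ is generated in weight 1, so its step is exactly 6. The structure constants in the standard bases are integers. ∎

By Malcev's theorem, the simply connected group $G$ of $\mathfrak g$ has a cocompact lattice $\Gamma$. Thus $M=\Gamma\backslash G$ is a hypercomplex nilmanifold satisfying (A).

## 4. The holonomy

### 4.1 A lemma on Jordan algebras of matrices

A *Jordan subalgebra* of $\operatorname{End}U$ is a subspace closed under $T\circ T'=TT'+T'T$. It is also closed under the triple product, because
$$2(T_1T_2T_3+T_3T_2T_1)=(T_1\circ T_2)\circ T_3+T_1\circ(T_2\circ T_3)-(T_1\circ T_3)\circ T_2.$$
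For $\xi\in U$ and $\phi\in U^*$, let $\xi\otimes\phi$ be the operator $\eta\mapsto\phi(\eta)\xi$.

**Lemma 4.** *Let $U$ be a finite-dimensional real vector space, and let $\mathcal B\subset\operatorname{End}U$ be a Jordan subalgebra whose only invariant subspaces are $0$ and $U$. Suppose that $V\otimes\Xi\subset\mathcal B$, where $V\subset U$ and $\Xi\subset U^*$ are two-dimensional and pair nondegenerately. Then $\mathcal B=\operatorname{End}U$.*

*Proof.* Let $P=\{\xi\in U:\xi\otimes\Xi\subset\mathcal B\}$. This subspace contains $V$.

We first claim that if $\xi\otimes\phi\in\mathcal B$ for one nonzero $\phi\in\Xi$, then $\xi\in P$. After subtracting an element of $V$, we may assume that $\Xi$ annihilates $\xi$. Choose $\eta\in V$ with $\phi(\eta)=1$. For every $\psi\in\Xi$,
$$\xi\otimes\psi=(\xi\otimes\phi)\circ(\eta\otimes\psi)\in\mathcal B.$$
This proves the claim.

Now let $\xi\in P$ and $T\in\mathcal B$. Since $\dim\Xi=2$, some nonzero $\phi\in\Xi$ annihilates $\xi$. Choose $\eta\in V$ and $\psi\in\Xi$ with $\psi(\eta)=1$. The elements $T_2=\xi\otimes\psi$ and $T_3=\eta\otimes\phi$ of $\mathcal B$ satisfy $T_2T_3=\xi\otimes\phi$ and $T_3T_2=0$. Hence
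$$(T\xi)\otimes\phi=TT_2T_3+T_3T_2T\in\mathcal B,$$
and $T\xi\in P$ by the claim. So $P$ is invariant, and therefore $U\otimes\Xi\subset\mathcal B$.

The transpose of $\mathcal B$ satisfies the same hypotheses on $U^*$, so also $V\otimes U^*\subset\mathcal B$. Take $\eta,\psi$ as above. For arbitrary $\xi\in U$ and $\phi\in U^*$,
$$\xi\otimes\phi=(\xi\otimes\psi)\circ(\eta\otimes\phi)-\phi(\xi)\,\eta\otimes\psi\in\mathcal B.\qquad∎$$

### 4.2 The operators $D_\xi$

We return to the example, where $U=W_0\oplus F_0\oplus N_1\oplus F_1$.

**Proposition 5.** *The Jordan subalgebra $\mathcal B$ generated by the operators $D_\eta$, $\eta\in U$, is $\operatorname{End}U$.*

*Proof.* From (4)–(6) we obtain
$$z_{w_0}v_1=0,\quad z_{w_0}g_1=(Z_wg)_1,\quad z_{f_0}v_1=-p(v)f_1,\quad z_{f_0}g_1=-\beta(f,g)_1,$$
$$m(u_1,v_1)=(u\cdot v)_0,\quad m(u_1,g_1)=(Z_{\pi u}g)_0,\quad m(f_1,g_1)=0.$$
The algebra $\mathcal B$ contains $X_g=-2D_{g_0}$, $Y_g=-2D_{g_1}$ and $Q_u=-2D_{u_1}$. On a vector $\xi=w_0+f_0+v_1+h_1$ they act by
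$$
\begin{aligned}
X_g\xi&=\beta(g,h)_1+p(v)g_1,\\
Y_g\xi&=(Z_{\pi v}g)_0-\beta(f,g)_1+(Z_wg)_1,\\
Q_u\xi&=(u\cdot v)_0+(Z_{\pi u}h)_0-p(u)f_1.
\end{aligned}\tag{8}
$$
Define $\phi_g\in U^*$ by $\phi_g(\xi)=\gamma(g,h)$. Since $\beta(g,g)=0$,
$$X_g^2=g_1\otimes\phi_g\in\mathcal B. \tag{9}$$
We verify the two hypotheses of Lemma 4.

*The subspaces $V$ and $\Xi$.* Choose $g,g'\in F$ with $\gamma(g,g')=1$. Polarizing (9) gives
$$g_1\otimes\phi_{g'}+g'_1\otimes\phi_g\in\mathcal B.$$
We also have
$$X_g^2\circ X_{g'}^2=g_1\otimes\phi_{g'}-g'_1\otimes\phi_g\in\mathcal B.$$
Hence $V\otimes\Xi\subset\mathcal B$ for $V=\operatorname{span}(g_1,g'_1)$ and $\Xi=\operatorname{span}(\phi_g,\phi_{g'})$. These spaces pair nondegenerately.

*Irreducibility.* Let $P\subset U$ be an invariant subspace.

Suppose first that some $\xi\in P$ has $\gamma(F,h)\neq0$. By (9), $g_1\in P$ for all $g$ outside a hyperplane of $F$, so $F_1\subset P$. By (8) and Lemma 2(c), applying the operators $X_g$ gives $N_1\subset P$. Applying the operators $Q_u$ then gives $W_0\oplus F_0\subset P$. Thus $P=U$.

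Otherwise, the $F_1$-component of every element of $P$ lies in $\ker\gamma$. We deduce the following statements in turn, each for *every* $\xi=w_0+f_0+v_1+h_1\in P$.

1. The $F_1$-component of $X_g\xi$ shows that $p(v)g\in\ker\gamma$ for all $g$. Since $\gamma\neq0$, we get $p(v)=0$.
2. The $F_1$-component of $Y_g\xi$ shows that $Z_wF\subset\ker\gamma$. By Lemma 2(e), $w=0$.
3. Apply statement 2 to $Q_u\xi$, where $p(u)=1$. This gives $0=u\cdot v=\pi v$. Since $\ker p\cap\ker\pi=0$, we get $v=0$.
4. Apply statement 3 to $X_g\xi$ and to $Y_g\xi$. This gives $\beta(g,h)=\beta(f,g)=0$ for all $g$. By Lemma 2(d), $f=h=0$.

Thus $P=0$, and Lemma 4 applies. ∎

### 4.3 Proof of (B)

Let $\rho_q$ denote right multiplication by $q$ on $\mathbb H$. The $\mathbb H$-linear endomorphisms of $\mathbb H\otimes U$ of real trace zero form the simple Lie algebra
$$\mathfrak{sl}(n,\mathbb H)=\big(1\otimes\mathfrak{sl}(U)\big)\oplus\big(\rho_{\operatorname{Im}\mathbb H}\otimes\operatorname{End}U\big).$$
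Let $\mathfrak a$ be the Lie algebra generated by the operators
$$\nabla_\xi=1\otimes C_\xi,\qquad\nabla_{a\xi}=\rho_a\otimes D_\xi .$$
We show that $\mathfrak a=\mathfrak{sl}(n,\mathbb H)$.

For $x\in L_0$, each of $\lambda_x,r_x,s_x$ is nilpotent, because $L$ is nilpotent. Hence $\operatorname{tr}C_x=0$. For $\xi\in L_1$, the operator $C_\xi$ interchanges $L_0$ and $L_1$, so it also has trace zero. Therefore $\mathfrak a\subset\mathfrak{sl}(n,\mathbb H)$.

For the reverse inclusion, consider
$$\mathcal B'=\{T\in\operatorname{End}U:\ \rho_a\otimes T\in\mathfrak a\text{ for all }a\in\operatorname{Im}\mathbb H\}.$$
It contains every $D_\xi$. For orthogonal imaginary quaternions $a,b$,
$$[\rho_a\otimes T,\rho_b\otimes T']=\rho_{ba}\otimes(T\circ T').$$
Every imaginary quaternion is such a product $ba$, so $\mathcal B'$ is a Jordan subalgebra. By Proposition 5, $\mathcal B'=\operatorname{End}U$. The brackets
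$$[\rho_{\mathbf i}\otimes T,\rho_{\mathbf i}\otimes T']=-1\otimes[T,T']$$
then span $1\otimes\mathfrak{sl}(U)$. Hence $\mathfrak a=\mathfrak{sl}(n,\mathbb H)$.

By standard fact 3, the holonomy algebra is an ideal of $\mathfrak a$. If it were zero, $X\mapsto\nabla_X$ would be a Lie algebra homomorphism. Then $\mathfrak a$ would be a quotient of the nilpotent algebra $\mathfrak g$, which is impossible. Since $\mathfrak a$ is simple, the holonomy algebra is $\mathfrak{sl}(n,\mathbb H)$. The restricted holonomy group of $M$ is therefore the connected group $SL(n,\mathbb H)$.

Finally, a left-invariant frame on $G$ descends to a global frame on $M$. In this frame the connection form takes values in $\mathfrak{sl}(n,\mathbb H)$. Parallel transport around any loop thus lies in $SL(n,\mathbb H)$, so the full holonomy group is also $SL(n,\mathbb H)$. ∎

## 5. The dimensions

It remains to choose the data of §3.1 so that $k+d+6t$ takes the stated values.

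For $k=2$, take a path on $t\ge d+1$ vertices, with $\theta_i=\mathrm{id}$.

For $k=3$ or $4$, take $t\geq d+2$ and the disjoint union of a path on $t-2$ vertices and one further edge. Let $\theta_i$ be the projection onto the first two coordinates on the path, and onto the last two coordinates on the further edge.

In both cases let the signs alternate. List the edges in order along the path, with the further edge last, and colour them cyclically by $1,\dots,d$. There are at least $d$ edges, so all requirements hold. We obtain the following values.

| $(k,d)$ | (2,2) | (2,3) | (3,3) | (3,4) | (4,4) | (4,5) |
|---|---|---|---|---|---|---|
| least $t$ | 3 | 4 | 5 | 6 | 6 | 7 |
| least $n$ | 22 | 29 | 36 | 43 | 44 | 51 |

Increasing $t$ by one increases $n$ by six. This gives every value in the Theorem except $n=45$. For that value take $(k,d,t)=(4,5,6)$, replace the path by a 4-cycle, and give the five edges five different colours. The Theorem is proved. ∎

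The ℍ-solvability conjecture was motivated by the description of abelian hypercomplex nilmanifolds as iterated hypercomplex torus bundles [AV, G1]. Our examples admit no hypercomplex fibration at all.

**Corollary 6.** *Let $M$ be as in the Theorem. Every smooth map $\varphi$ from $M$ to a hypercomplex manifold that is holomorphic for $I$, $J$ and $K$ is either constant or an immersion.*

*Proof.* Form $B=\nabla d\varphi$ using the two Obata connections. It is symmetric because they are torsion-free. It is $\mathbb H$-linear in its second argument, and hence in both. Therefore
$$IJ\,B(X,Y)=B(IX,JY)=JI\,B(X,Y),$$
so $B=0$. Thus $\ker d\varphi$ is a parallel subbundle of $TM$. By (B), it is $0$ or $TM$. ∎
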